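# A short proof of the limit theorems for a random walk in a birth-and-death environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes, Gomes and Pinheiro proved a law of large numbers and a quenched central limit theorem for a random walk whose jump rate is a decreasing function of a birth-and-death chain at its current site. We give a short elementary proof. It uses no subadditive ergodic theorem, no large deviation estimate, and no distinction between dimensions. It also removes their extra restrictions on the jump law when the environment does not start from zero.

## 1. The theorem

Consider a continuous-time birth-and-death chain on $\mathbb N=\{0,1,\dots\}$ with bounded birth rates $p_n>0$ $(n\ge0)$ and death rates $q_n>0$ $(n\ge1)$. Assume it is positive recurrent, with invariant law $\nu$. Let $H$ be its hitting time of $0$. Write $h(n)=E_nH$, and $E_\kappa H=\sum_n\kappa_nh(n)$ for a law $\kappa$ on $\mathbb N$.

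The *environment* $\omega=(\omega_x(t))_{x\in\mathbb Z^d,\,t\ge0}$ consists of one such chain at each site. Given $\omega(0)$, the chains evolve independently. Given $\omega$, the walk $X$ starts at the origin and leaves $x$ at time $t$ at rate $\varphi(\omega_x(t))$. Its successive displacements are independent copies of a random vector $\xi\in\mathbb Z^d\setminus\{0\}$. Let $N(t)$ be the number of jumps up to time $t$, and let $P^\omega$ be the conditional law given $\omega$.

We make three assumptions.

- **(A1)** $\varphi:\mathbb N\to[0,1]$ is nonincreasing and $\varphi(0)=1$.
- **(A2)** $E_\nu H<\infty$.
- **(A3)** There is a law $\kappa$ with $E_\kappa H<\infty$ that stochastically dominates the law of each $\omega_x(0)$.

**Theorem.** *Assume* (A1)–(A3). *There is a constant $\mu$, not depending on the law of $\omega(0)$, such that*
$$1\le\mu\le E_\nu H+\frac1{\nu_0}\qquad\text{and}\qquad \frac{N(t)}t\to\frac1\mu\quad\text{a.s.}\tag{1}$$
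*Moreover:*

**(a)** *If $E\|\xi\|<\infty$, then $X(t)/t\to E\xi/\mu$ almost surely.*

**(b)** *Suppose $\xi$ has mean zero and finite covariance matrix $\Sigma$. Then for almost every $\omega$, under $P^\omega$, the process $\big(X(Ts)/\sqrt{T/\mu}\big)_{s\ge0}$ converges weakly in Skorokhod space, as $T\to\infty$, to Brownian motion with covariance $\Sigma$. In particular, $X(t)/\sqrt{t/\mu}\Rightarrow\mathcal N(0,\Sigma)$ under $P^\omega$.*

## 2. Previous work and what is new

The model and its limit theorems are due to Fontes, Gomes and Pinheiro [5]. We use the numbering of their arXiv version of November 2022.

Their Theorems 3.1 and 3.2 are (a) and the last assertion of (b), for $\omega(0)\equiv0$. Their Theorem 4.1 extends the central limit theorem to product initial laws with uniform exponential tails. That extension assumes constant rates $p_n\equiv p$ and $q_n\equiv 1-p$. It also requires $\xi$ to be symmetric if $d=2$ and bounded if $d\ge3$. Section 4 checks that our theorem contains all three results. Their Section 5, on the environment seen from the particle, is a separate result under different hypotheses and is not considered here.

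I know of no other proof of these theorems. The sequel [4] treats null recurrent environments and refers to [5] for the ergodic case.

The difficulty lies in (1). Each main part of its proof, or of its substitute in [5], is replaced by a shorter argument.

| Task | In [5] | Here |
|---|---|---|
| The limit exists | A triangular array of coupled environments and the Kingman–Liggett theorem | A telescoping sum of variances (Step 1) |
| $\mu<\infty$ | A domination lemma for a time-changed chain, proved through Kolmogorov's equations; an inductively built dominating environment; large deviations and the Hsu–Robbins theorem | Comparison with a walker that leaves a site only when its state is $0$ (Step 2) |
| Other initial laws | Recurrence of a difference of two walks for $d\le2$, using a theorem of Durrett, Kesten and Lawler for $d=1$; the James–Peres theorem on cut times for $d\ge3$ | Comparison with a walker started finitely many steps back on the same path (Step 3) |

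The comparisons in Steps 2 and 3 are the new ideas. They also strengthen the result. The rates need not be constant, the initial law need not be a product, and $\xi$ need not be symmetric or bounded. For constant rates, a first moment replaces the exponential tail. The bound on $\mu$ is explicit.

The other ingredients are known. The reduction to a law of large numbers for the jump times, and the comparison with an environment restarted from zero, are in [5]. Restarting from an extremal configuration appears earlier in [7] and [1]. The no-overtaking principle below is of the kind used in [1], where it is traced to Holmes and Salisbury. The variance argument in Step 1 goes back to Kesten [8] and Hammersley [6], and we give it in full. Step 4 is standard, and the functional form of (b) was anticipated in [5].

## 3. Proof

### Construction and two comparison principles

We use the following independent ingredients.

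- The initial configuration $\omega(0)$.
- For each site $x$ and state $n$, a Poisson process of up-arrows of rate $p_n$ and, if $n\ge1$, one of down-arrows of rate $q_n$. The chain at $x$ obeys these arrows while in state $n$.
- A two-sided *path* $(S_k)_{k\in\mathbb Z}$, with $S_0=0$ and i.i.d. increments distributed as $\xi$.
- A rate-one Poisson process of *rings* $0<t_1<t_2<\cdots$, with i.i.d. marks $U_i$ uniform on $(0,1)$.

Two chains driven by the same arrows move by $\pm1$ and never jump simultaneously while in different states. This gives the first principle.

**Monotonicity.** *Two chains driven by the same arrows keep their order, and they agree forever once they meet.*

In particular, $H$ is stochastically increasing in the starting state, so $h$ is nondecreasing. Also, by comparison with a stationary copy, a chain started from $0$ is stochastically dominated by $\nu$ at every fixed time.

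A *counter* is an integer-valued process that moves only at rings, by the following rule:
$$\text{if it is at $k$ just before $t_i$, it advances to $k+1$ exactly when }U_i\le\varphi(\omega_{S_k}(t_i)).$$
Let $N$ be the counter started at $0$. By Poisson thinning, $X(t)=S_{N(t)}$ is the walk of Section 1.

We will compare counters that use the same path, rings and marks, but possibly different starting points, environments or functions $\varphi$. Counters move by unit steps, so induction over the rings gives the second principle.

**No overtaking.** *Let $K(0)\le K'(0)$. Suppose that whenever $K$ and $K'$ are equal just before a ring and $K$ advances, $K'$ advances too. Then $K\le K'$ at all times.*

By (A1) and the two principles, raising $\omega(0)$ or lowering $\varphi$ can only decrease $N$.

### Step 1. From the zero configuration, $N(t)/t$ converges

Assume $\omega(0)\equiv0$, and put $Y_t=N(t)/t$. Since $N(t)$ is at most the number of rings in $[0,t]$, we have $EY_t\le1$ and $EY_t^2<\infty$.

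Let $\mathcal F_s$ be the history of $(\omega,X)$ up to time $s$, and let $D=N(s+t)-N(s)$. By the Markov property of $(\omega,X)$, the conditional law of $D$ given $\mathcal F_s$ is that of the number of jumps in time $t$ from the initial configuration $(\omega_{X(s)+x}(s))_x$. This configuration lies above the zero configuration. Hence
$$E[D\mid\mathcal F_s]\le EN(t),\qquad E[D^2\mid\mathcal F_s]\le E[N(t)^2].\tag{2}$$

The first inequality shows that $EN(t)$ is subadditive. By Fekete's lemma, $EY_n$ converges along the integers to some $\gamma\in[0,1]$.

Now take $s=t$ and expand $N(2t)^2=(N(t)+D)^2$. By (2),
$$E[N(2t)^2]\le2E[N(t)^2]+2\big(EN(t)\big)^2=4E[N(t)^2]-2\operatorname{Var}N(t).$$
Dividing by $4t^2$ gives
$$\tfrac12\operatorname{Var}Y_t\le EY_t^2-EY_{2t}^2 .$$
Fix an integer $r\ge1$ and sum over $t=r2^j$, $j\ge0$. The right side telescopes, so
$$E\sum_{j\ge0}\big(Y_{r2^j}-EY_{r2^j}\big)^2\le2EY_r^2<\infty .$$
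Thus, almost surely, $Y_{r2^j}\to\gamma$ as $j\to\infty$, for every $r$.

Finally, fix an integer $M\ge1$. Each $t\ge M$ lies in an interval $[r2^j,(r+1)2^j)$ with $M\le r<2M$. Since $N$ is nondecreasing,
$$\frac M{M+1}\,Y_{r2^j}\le Y_t\le\frac{M+1}M\,Y_{(r+1)2^j}.$$
Letting $t\to\infty$ and then $M\to\infty$ shows that $N(t)/t\to\gamma$ almost surely.

### Step 2. The limit is positive

Keep $\omega(0)\equiv0$, and consider the slower counter obtained by replacing $\varphi$ with $\mathbf 1_{\{0\}}$. Its jump times are given by $\sigma_0=0$ and
$$\sigma_{k+1}=\text{the first ring after $\sigma_k$ at which }\omega_{S_k}=0 .$$
By no overtaking, $N(\sigma_k)\ge k$. The slower walker is easy to analyse because it leaves every site in state $0$.

*The mean wait at a site found in state $n$ is $h(n)+1/\nu_0$.* The chain must first reach $0$, which takes mean time $h(n)$. Observed at the subsequent rings, it is an irreducible discrete-time chain with invariant law $\nu$. Its mean return time to $0$ is therefore $1/\nu_0$ rings. By Wald's identity, these rings take mean time $1/\nu_0$.

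By the strong Markov property, applied with the path fixed, every $\sigma_k$ is therefore finite, and
$$E(\sigma_{k+1}-\sigma_k)=E\,h\big(\omega_{S_k}(\sigma_k)\big)+1/\nu_0 .\tag{3}$$

*The state $\omega_{S_k}(\sigma_k)$ is stochastically dominated by $\nu$.* Fix the path and the rings. Then $(\sigma_1,\dots,\sigma_k)$ has countably many possible values. Condition on a value $(s_1,\dots,s_k)$ of positive probability, and set $s_0=0$. The conditioning event says that, for each $j<k$, the chain at $S_j$ is nonzero at all rings in $(s_j,s_{j+1})$ and is zero at $s_{j+1}$. This is an intersection of single-site events, so the chains at different sites remain independent.

Let $x=S_k$. Let $\ell$ be the last departure time from $x$, that is, the largest $s_{j+1}$ with $j<k$ and $S_j=x$. Set $\ell=0$ if there is none. The conditions on $\omega_x$ involve only the time interval $[0,\ell]$, and in both cases $\omega_x(\ell)=0$. By the Markov property at the fixed time $\ell$, the conditional law of $\omega_x(s_k)$ is that of a chain started from $0$ and run for time $s_k-\ell$. This law is dominated by $\nu$, as claimed.

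Since $h$ is nondecreasing, (3) now gives $E\sigma_k\le Ck$, where $C=E_\nu H+1/\nu_0$ is finite by (A2). On the other hand, $\sigma_k\ge t_k\to\infty$, so Step 1 gives
$$\frac{\sigma_k}k\ge\frac{\sigma_k}{N(\sigma_k)}\longrightarrow\frac1\gamma\in[1,\infty]\qquad\text{a.s.}$$
By Fatou's lemma, $1/\gamma\le C$. This proves (1) for the zero configuration, with $\mu=1/\gamma$.

### Step 3. The initial configuration does not matter

Let $\omega(0)$ satisfy (A3), and let $N$ be the counter in $\omega$ started at $0$. Let $\omega^0$ be the environment started from zero and driven by the same arrows. If $H_x$ is the first time $\omega_x$ hits $0$, monotonicity gives
$$\omega^0\le\omega,\qquad\text{and}\qquad\omega^0_x(t)=\omega_x(t)\ \text{ for }t\ge H_x.\tag{4}$$

For each integer $m\ge0$, let $K_m$ be the counter in $\omega^0$ started at $-m$ at time $0$. Then $K_m+m$ is the counter started at $0$ for the path $(S_{k-m}-S_{-m})_k$ and the environment $(\omega^0_{x+S_{-m}})_x$. The law of $\omega^0$ is translation invariant, and $\omega^0$ is independent of the path, rings and marks. So $K_m+m$ has the same law as $K_0$. By Step 1, almost surely,
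$$K_m(t)/t\to\gamma\quad\text{for all $m$ simultaneously.}\tag{5}$$

We will trap $N$ between two of these counters. The path is independent of $\omega$, so (A3) gives
$$\sum_{k\ge1}P(H_{S_k}>k/2)\le\sum_{k\ge1}P_\kappa(H>k/2)\le2E_\kappa H<\infty .$$
By the Borel–Cantelli lemma and $t_k/k\to1$, almost surely $H_{S_k}\le t_k$ for all but finitely many $k$. Each $H_{S_k}$ is finite, so there is a random integer $m\ge1$ with
$$H_{S_k}\le t_{k+m}\qquad\text{for all }k\ge0 .$$
We claim that, for this $m$,
$$K_m\le N\le K_0 .\tag{6}$$

The upper bound holds because $\omega^0\le\omega$. For the lower bound, suppose that $K_m$ and $N$ are both at $k$ just before the ring $t_i$. Then $k\ge0$, and $K_m$ has already advanced $k+m$ times. Hence $t_i>t_{k+m}\ge H_{S_k}$. By (4), the two counters see the same state at $t_i$, so they make the same decision. No overtaking gives $K_m\le N$.

Together, (5) and (6) prove (1).

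### Step 4. From the counter to the walk

Part (a) follows from (1) and the strong law for $S$, because
$$\frac{X(t)}t=\frac{S_{N(t)}}{N(t)}\cdot\frac{N(t)}t .$$

For (b), Fubini's theorem shows that, for almost every $\omega$, we have $N(t)/t\to\gamma$ $P^\omega$-almost surely. Fix such an $\omega$, and write
$$\frac{X(Ts)}{\sqrt{\gamma T}}=W_T(\theta_T(s)),\qquad W_T(u)=\frac{S_{\lfloor\gamma Tu\rfloor}}{\sqrt{\gamma T}},\qquad\theta_T(s)=\frac{N(Ts)}{\gamma T}.$$

Under $P^\omega$, the path $S$ is still an ordinary random walk. By Donsker's theorem, $W_T$ converges weakly to Brownian motion $B$ with covariance $\Sigma$. The nondecreasing functions $\theta_T$ converge almost surely to the identity, pointwise and hence locally uniformly.

Since this second limit is deterministic, $(W_T,\theta_T)$ converges weakly to $(B,\mathrm{id})$, whatever the dependence between the two components. Composition is continuous at pairs of continuous functions, so $W_T\circ\theta_T\Rightarrow B$. This is the usual random change of time [2, Section 14]. As $\gamma=1/\mu$, part (b) follows. ∎

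## 4. The hypotheses of [5] imply (A1)–(A3)

Assumption (A1) is part of condition (3.1) of [5].

For (A2), we recall the classical formula for $h$. Fix $n\ge1$ and restrict the chain to $\{n-1,n,\dots\}$ by suppressing deaths at $n-1$. By detailed balance, the invariant law of the restricted chain is $\nu$ conditioned on this set. The restricted chain alternates between stays at $n-1$, of mean length $1/p_{n-1}$, and excursions above $n-1$, of mean length $h(n)-h(n-1)$. The ratio of these means is the ratio of the corresponding invariant masses. Hence
$$h(n)-h(n-1)=\frac{\nu[n,\infty)}{p_{n-1}\nu_{n-1}}=\frac{\nu[n,\infty)}{q_n\nu_n},\qquad E_\nu H=\sum_{n\ge1}\frac{\nu[n,\infty)^2}{q_n\nu_n}.\tag{7}$$

In [5] the rates satisfy $p_n+q_n=1$, $p_n\le q_n$ and $\inf_np_n>0$. With $R_n=\prod_{i=1}^np_i/q_i$, the "strong ergodicity" condition (3.2) of [5] is
$$\sum_{n\ge1}\frac1{R_n}\Big(\sum_{i\ge n}R_i\Big)^2<\infty .$$
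Here $\nu_n=\nu_0p_0R_n/p_n$, so both $\nu_n/R_n$ and $q_n$ are bounded away from $0$ and $\infty$. By (7), this condition is equivalent to (A2).

In Theorems 3.1 and 3.2 of [5], the environment starts from zero, so (A3) holds with $\kappa=\delta_0$. In Theorem 4.1 of [5], the rates are constants $p<q$, and (7) gives $h(n)=n/(q-p)$. Then (A3) asks only for a dominating law with finite mean, which follows from the exponential tail assumed there. All three theorems are therefore special cases of ours.

## References

The elementary tools used above (Fekete's lemma, the mean return time formula, Wald's identity, and Donsker's theorem) can be found in [3].

[1] S. A. Bethuelsen and M. Heydenreich, *Law of large numbers for random walks on attractive spin-flip dynamics*, Stochastic Process. Appl. 127 (2017); arXiv:1411.3581.

[2] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

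[3] R. Durrett, *Probability: Theory and Examples*, 5th ed., Cambridge University Press, 2019.

[4] L. R. Fontes and P. A. Gomes, *Random walk in a null recurrent birth-and-death dynamical environment*, arXiv:2610.08383 (2026).

[5] L. R. Fontes, P. A. Gomes and M. A. Pinheiro, *Random walk in a birth-and-death dynamical environment*, Electron. J. Probab. 28 (2023), 1–26, doi:10.1214/23-EJP1060; arXiv:2211.02154.

[6] J. M. Hammersley, *Postulates for subadditive processes*, Ann. Probab. 2 (1974), 652–680.

[7] F. den Hollander and R. S. dos Santos, *Scaling of a random walk on a supercritical contact process*, Ann. Inst. Henri Poincaré Probab. Stat. 50 (2014), 1276–1300.

[8] H. Kesten, contribution to the discussion of J. F. C. Kingman, *Subadditive ergodic theory*, Ann. Probab. 1 (1973), 883–909.
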